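\documentclass[letterpaper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\ocal}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Hilbert function of $s^n$ general points of large multiplicity in $\proj^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq3$ and $s\geq2$. We prove that $s^n$ general points of multiplicity $m\geq n^3(s-1)$ in $\proj^n$ impose the expected number of conditions in every degree. This includes the case of $2^n$ points, the smallest number in the range of Iarrobino's Conjecture. The theorem of Evain, reproved by Paul, treats the degrees $d\leq sm$. For arbitrary multiplicities, we determine the largest total multiplicity of a hypersurface of large degree at $s^n$ general points, up to an additive error of $(n-1)^2$.
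\end{abstract}

\vskip18pt

Fix a field $\K$ of characteristic $0$, which we may take to be algebraically closed. We write $V^n(d)$ for the space of forms of degree $d$ on $\proj^n$. For $\mathbf m=(m_1,\ldots,m_r)\in\N^r$, we write $V^n(d,\mathbf m)$ for the subspace of forms having multiplicity at least $m_i$ at the $i$th of $r$ general points. The triple $(n,d,\mathbf m)$ is \emph{non-special} if
$$\dim V^n(d,\mathbf m)=\max\left\{0,\ \binom{d+n}{n}-\sum_{i=1}^r\binom{m_i+n-1}{n}\right\}.$$
We abbreviate $(m,\ldots,m)\in\N^r$ to $m^{\times r}$. One expects $(n,d,m^{\times r})$ to be non-special for all $d$ and $m$ once $r$ is not too small.

In the plane, Nagata \cite{Na} showed that $V^2(sm,m^{\times s^2})=0$ for $s\geq4$, and his conjecture for every $r\geq10$ has recently been proved by OpenAI \cite{O1}. For a square number of points the whole Hilbert function is known. Harbourne, Holay and Fitchett \cite{HHF} found it for even squares and large $m$. The general case is due to Evain \cite{E2} and to Ciliberto and Miranda \cite{CM}; see also Ro\'e \cite{Ro}.

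In higher dimension the corresponding conjectures go back to Iarrobino \cite{Ia}; see also Chandler \cite{Ch}. Alexander and Hirschowitz \cite{AH} proved non-speciality when the number of points is large compared with their multiplicities. For $r=s^n$, Evain \cite{E1} proved that
\begin{equation}\label{evain}
V^n(d,m^{\times s^n})=0\qquad\text{if $d\leq sm$ and $s\geq\max\{2,6-n\}$},
\end{equation}
and Paul \cite{Pa} recovered this by partitioning the monomial basis of $V^n(d)$. OpenAI \cite{O2} has shown that multi-point Seshadri constants are eventually maximal in all dimensions, and Ito \cite{It} gives the threshold $r\geq3^n$ for $\proj^n$. These results identify the limit of $d/m$ at which hypersurfaces first appear, but they do not give the Hilbert function. For $r=s^n$, combining them with Kawamata--Viehweg vanishing leaves undecided the degrees $sm<d<s(m+n-1)-n$, however large $m$ is.

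Our main result, Theorem \ref{main}, decides all of these degrees for $n\geq3$, $s\geq2$ and $m\geq n^3(s-1)$. Put
$$d_0=sm+\left\lceil\frac{(n-1)(s-1)}2\right\rceil-1.$$
Then $V^n(d,m^{\times s^n})=0$ for $d<d_0$, and the conditions are independent for $d\geq d_0$. So $(n,d,m^{\times s^n})$ is non-special for every $d$.

In Sections \ref{setup} and \ref{layers} we collide the points along a curve and degenerate $V^n(d)$ to a space of monomials. These steps are not new. Specialization to a curve of degree $s$ is Nagata's method in the plane, and both collisions and complete intersection flags appear in OpenAI's work, as explained in \cite{It}. They already give independence for $d\geq d_0$.

The difficulty lies in the degrees below $d_0$, where a few layers of monomials survive the degeneration. In Section \ref{gap} we eliminate them by an explicit change of coordinates. This is Theorem \ref{gapthm}, the new ingredient.

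In Section \ref{applications} we deduce a bound for arbitrary multiplicities (Theorem \ref{bound}) and then the main result. We do not settle all $m$, nor numbers of points other than $s^n$. Corollary \ref{allm} records what the method gives when $m$ is small.

\section{The Weighted Set-Up}\label{setup}

Throughout, $n\geq3$, $s\geq2$ and $r=s^n$. We use variables $x$ and $\mathbf y=(y_1,\ldots,y_{n-1})$. For $\mathbf b\in\N^{n-1}$, we let $|\mathbf b|$ be the sum of its entries.

\begin{definition}
The monomial $x^i\mathbf{y^b}$ has \emph{weight} $i+r|\mathbf b|$ and lies in \emph{layer} $|\mathbf b|$. For $f\in\K[[x,\mathbf y]]$, let $v(f)$ be the least weight of a term of $f$, with $v(0)=\infty$. For $M\in\N$, put
$$A_M=\K[[x,\mathbf y]]\big/\{f\mid v(f)\geq M\}.$$
\end{definition}

We regard $V^n(d)$ as the space of polynomials of degree at most $d$ on $\mathbb A^n$. A \emph{chart} is a system of formal coordinates $(x,\mathbf y)$ at a point of $\mathbb A^n$. Taylor expansion in a chart gives a linear map $V^n(d)\to A_M$.

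\begin{lemma}\label{collide}
Let $\mathbf m\in\N^r$ and $M=\sum m_i$.
\begin{enumerate}
\item If $V^n(d)\to A_M$ is injective in some chart, then $V^n(d,\mathbf m)=0$.
\item If it is surjective in some chart, and any two of the $m_i$ differ by at most $1$, then the conditions defining $V^n(d,\mathbf m)$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The map to $A_M$ depends only on a finite jet of the chart. We may therefore assume that the chart is given by a polynomial map $\varphi:\mathbb A^n\to\mathbb A^n$ which is \'etale at the origin. Choose distinct $\alpha_1,\ldots,\alpha_r\in\K$. For general $t$, the map $\varphi$ is \'etale at the points $(t\alpha_i,\mathbf 0)$, and their images are distinct.

A polynomial $f$ has multiplicity at least $m_i$ at the $i$th image, for all $i$, exactly when the coefficient of each $\mathbf{y^b}$ in $f\circ\varphi$ is divisible by
$$\prod_{i=1}^r(x-t\alpha_i)^{\max\{m_i-|\mathbf b|,0\}}.$$
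Taking remainders modulo these monic polynomials defines a matrix with entries in $\K[t]$. Its rank for general $t$ is at least its rank at $t=0$. At $t=0$ we are reducing modulo $x^{\nu(\mathbf b)}$, where
$$\nu(\mathbf b)=\sum_i\max\{m_i-|\mathbf b|,0\}\geq\max\{M-r|\mathbf b|,0\}.$$
Equality holds for all $\mathbf b$ if the $m_i$ differ by at most $1$. So the map to $A_M$ factors through the map at $t=0$, and in the second case the two maps agree. Both claims follow from semicontinuity of the rank.
\end{proof}

\section{Layers of Monomials}\label{layers}

Let $C\subset\proj^n$ be a smooth irreducible curve cut out by general forms $F_1,\ldots,F_{n-1}$ of degree $s$. Put
$$\delta=s^{n-1},\qquad a=(n-1)(s-1)-2,\qquad g=\frac{\delta a}2+1,\qquad J=\left\lfloor\frac as\right\rfloor+1.$$
Then $C$ has degree $\delta$, canonical bundle $\ocal_C(a)$ and genus $g$. Notice that $a\geq0$ and $1\leq J\leq n-1$.

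Let $H(e)=h^0(\ocal_C(e))$. Since $C$ is a complete intersection, this is also the Hilbert function of its coordinate ring. Its Hilbert polynomial is
$$\chi(e)=\delta e+1-g=\delta\left(e-\frac a2\right).$$
By Riemann--Roch, $H(e)\geq\chi(e)$ for all integers $e$, with equality when $e>a$. Also $H(e)=0$ for $e<0$, and $H(e)\leq\delta e+1$ for $e\geq0$.

\begin{definition}
Let $W(d)$ be the span of the monomials $x^i\mathbf{y^b}$ with $0\leq i<H(d-s|\mathbf b|)$.
\end{definition}

\begin{proposition}\label{degenerate}
We have $\dim W(d)=\dim V^n(d)$. Moreover, let $M\in\N$, and let $\mathbf p(x)$ be an $(n-1)$-tuple of polynomials without constant term. Then in some chart the rank of $V^n(d)\to A_M$ is at least the rank of
$$W(d)\longrightarrow A_M,\qquad f\longmapsto f(x,\mathbf y+\mathbf p(x)).$$
\end{proposition}

\begin{proof}
Work at a general point of $C$. Let $y_i$ be the dehomogenization of $F_i$, and let $x$ restrict to a local parameter on $C$. In characteristic $0$, a linear series on an irreducible curve has consecutive vanishing orders $0,1,2,\ldots$ at a general point. So for $0\leq e\leq d$ and $0\leq i<H(e)$ there is a form $Q_{e,i}$ of degree $e$ whose restriction to $C$ is $x^i+O(x^{i+1})$.

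The $F_i$ are a regular sequence. Hence the homogeneous coordinate ring of $\proj^n$ is free over $\K[F_1,\ldots,F_{n-1}]$, with basis any homogeneous lift of a basis of the coordinate ring of $C$. It follows that the products
$$\mathbf{F^b}\,Q_{d-s|\mathbf b|,\,i},\qquad 0\leq i<H(d-s|\mathbf b|),$$
form a basis of $V^n(d)$. This proves the first claim.

Choose $N>\delta d$, substitute $(tx,t^N\mathbf y)$ for $(x,\mathbf y)$, and divide the product above by $t^{i+N|\mathbf b|}$. The result is a power series with coefficients in $\K[t]$, which equals $x^i\mathbf{y^b}$ at $t=0$. Now substitute $\mathbf y+\mathbf p(x)$ for $\mathbf y$ and pass to $A_M$. We obtain a matrix over $\K[t]$. For $t\neq0$ it represents $V^n(d)\to A_M$ in a chart, and for $t=0$ it represents the given map on $W(d)$. A general $t$ therefore has the required property.
\end{proof}

\begin{lemma}\label{shape}
Let $k=\lfloor d/s\rfloor$.
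\begin{enumerate}
\item Every monomial of weight less than $\chi(d)$ lies in $W(d)$.
\item Every monomial in $W(d)$ has weight at most $\delta d$.
\item Every monomial in $W(d)$ of weight at least $\chi(d)$ lies in one of the layers $k-J+1,\ldots,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial in layer $j$ belongs to $W(d)$ exactly when its weight is less than $rj+H(d-sj)$. Since $r=\delta s$, we have $rj+\chi(d-sj)=\chi(d)$. The first claim thus follows from $H\geq\chi$, and the second from $H(e)\leq\delta e+1$. For a monomial as in the third claim, $H(d-sj)$ is positive and exceeds $\chi(d-sj)$. This forces $0\leq d-sj\leq a$, so $0\leq k-j\leq\lfloor a/s\rfloor$.
\end{proof}

\begin{corollary}\label{easy}
Let $\mathbf m\in\N^r$ and $M=\sum m_i$.
\begin{enumerate}
\item If $M>\delta d$, then $V^n(d,\mathbf m)=0$.
\item If $M\leq\chi(d)$ and any two of the $m_i$ differ by at most $1$, then the conditions defining $V^n(d,\mathbf m)$ are independent.
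\end{enumerate}
\end{corollary}

\begin{proof}
Take $\mathbf p=0$. By Lemma \ref{shape}, the map $W(d)\to A_M$ is injective in the first case and surjective in the second. Apply Proposition \ref{degenerate} and Lemma \ref{collide}.
\end{proof}

\begin{example}\label{ex81}
Take $81$ points of multiplicity $m$ in $\proj^4$, so that $s=3$, $\delta=27$, $a=4$, $g=55$ and $J=2$. Let $d=3m+1$. Then $M=81m$ and $\chi(d)=M-27$. All monomials of $W(d)$ below layer $m$ have weight at most $M-27$. In layer $m$, however, $W(d)$ contains the monomials of weights $M,\ldots,M+4$, because $H(1)=5$. With $\mathbf p=0$ these span a kernel of dimension $5\binom{m+2}2$, so a better choice of $\mathbf p$ is needed.
\end{example}

\section{Gaps in the Weights}\label{gap}

Fix a positive integer $\kappa$ such that $c=(n-1)\kappa$ is less than $r$, and put
$$\mathbf p(x)=\left(x^{r-\kappa},x^{r-2\kappa},\ldots,x^{r-(n-1)\kappa}\right),\qquad
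\theta=\sum_{i=1}^{n-1}x^{r-i\kappa}\frac{\partial}{\partial y_i}.$$
For a polynomial $f$, Taylor's formula gives $e^{\theta}f=f(x,\mathbf y+\mathbf p(x))$. The operator $\theta$ lowers the layer of each term by $1$. It lowers the weight of each term by at least $\kappa$ and at most $c$.

The first lemma concerns a polynomial $f$ supported in $J$ consecutive layers. The layers of $e^\theta f$ then satisfy a recurrence of order $J$, which prevents their weights from jumping across a gap of length $cJ$.

\begin{lemma}\label{recurrence}
Let $k,L,M$ be integers with $M\geq L+cJ$. Let $f=f_0+\cdots+f_{J-1}$ be a polynomial, where $f_u$ is supported in layer $k-u$. Suppose that $v(f)\geq L$, and that $e^\theta f$ has no term with weight in the interval $[L,M)$. Then
$$v(\theta^qf_u)\geq M-c(J-1)\qquad\text{for all $q\geq0$ and $0\leq u<J$}.$$
\end{lemma}

\begin{proof}
For $N\geq0$, let $h_N$ be $N!$ times the part of $e^\theta f$ in layer $k-N$. Writing $(N)_u=N(N-1)\cdots(N-u+1)$, we have
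$$h_N=\sum_{u=0}^{\min\{N,J-1\}}(N)_u\,\theta^{N-u}f_u.$$
Since $(N-l)_u=0$ when $0\leq N-l<u$, it follows that
\begin{equation}\label{system}
\theta^lh_{N-l}=\sum_{u=0}^{\min\{N,J-1\}}(N-l)_u\,\theta^{N-u}f_u\qquad(0\leq l\leq N).
\end{equation}

We show by induction on $N$ that $v(h_N)\geq M$. By the hypothesis on $e^\theta f$, it is enough to show that $v(h_N)\geq L$. For $1\leq l\leq\min\{N,J\}$, the inductive hypothesis gives
\begin{equation}\label{earlier}
v(\theta^lh_{N-l})\geq M-cJ\geq L.
\end{equation}
If $N<J$, then layer $k-N$ of the identity $f=e^{-\theta}e^\theta f$ reads
$$\sum_{l=0}^N(-1)^l\binom Nl\theta^lh_{N-l}=N!\,f_N.$$
If $N\geq J$, then
$$\sum_{l=0}^J(-1)^l\binom Jl\theta^lh_{N-l}=0.$$
This follows from (\ref{system}), because each $(N-l)_u$ is a polynomial in $l$ of degree less than $J$, and so has vanishing $J$th difference. In both identities the term with $l=0$ is $h_N$. Thus (\ref{earlier}) and $v(f)\geq L$ give $v(h_N)\geq L$, completing the induction.

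Now fix $N$, and let $l$ and $u$ range from $0$ to $\min\{N,J-1\}$. The square matrix $\big((N-l)_u\big)$ is invertible, since column operations turn it into a Vandermonde matrix. By (\ref{system}), each $\theta^{N-u}f_u$ is therefore a $\K$-linear combination of the $\theta^lh_{N-l}$. Each of these has $v\geq M-c(J-1)$. Taking $N=q+u$ proves the lemma.
\end{proof}

The second lemma says that the conclusion of the first is impossible in a high layer. This is where the particular exponents in $\mathbf p$ are used.

\begin{lemma}\label{onelayer}
Let $P$ be a nonzero polynomial supported in layer $j$, all of whose terms have weight at most $T$. If $v(\theta^qP)\geq B$ for all $q\geq0$, then $\kappa j\leq T-B$.
\end{lemma}

\begin{proof}
Let $t$ be a new variable of weight $0$. By hypothesis, every term of
$$P(x,\mathbf y+t\,\mathbf p(x))=\sum_{q\geq0}\frac{t^q}{q!}\,\theta^qP$$
has weight at least $B$. Introduce variables $t_1,\ldots,t_{n-1}$ and substitute
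$$t=\sum_{l=1}^{n-1}t_l\,x^{(l-1)\kappa},\qquad y_i=-\sum_{l>i}t_l\,x^{r+(l-1-i)\kappa}.$$
Then $y_i+t\,x^{r-i\kappa}$ becomes
$$z_i=\sum_{l\leq i}t_l\,x^{r-(i-l+1)\kappa}.$$
Consider the polynomial $P(x,z_1,\ldots,z_{n-1})\in\K[x,t_1,\ldots,t_{n-1}]$.

It is divisible by $x^B$, because each $y_i$ was replaced by a multiple of $x^r$. Its degree in $x$ is at most $T-\kappa j$, because each $z_i$ has degree at most $r-\kappa$ in $x$ and $P$ is homogeneous of degree $j$ in $\mathbf y$. Finally it is nonzero, because the $z_i$ are obtained from the $t_l$ by a triangular matrix over $\K(x)$ with diagonal entries $x^{r-\kappa}$. Hence $B\leq T-\kappa j$.
\end{proof}

\begin{theorem}\label{gapthm}
Suppose that $M\geq\chi(d)+cJ$ and $\kappa(\lfloor d/s\rfloor+1)\geq g$. Then the map $W(d)\to A_M$ given by $f\mapsto f(x,\mathbf y+\mathbf p(x))$ is injective.
\end{theorem}

\begin{proof}
Put $k=\lfloor d/s\rfloor$ and $L=\chi(d)$. Suppose that $f\in W(d)$ is nonzero and $v(e^\theta f)\geq M$. Write $f=f'+f''$, where $f'$ collects the terms of weight at least $L$. Since $\theta$ lowers weights, all terms of $e^\theta f''$ have weight less than $L$.

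This has two consequences. First, $f'\neq0$, because $e^\theta f$ is nonzero and has no term of weight less than $L$. Second, $e^\theta f'=e^\theta f-e^\theta f''$ has no term with weight in $[L,M)$.

By Lemma \ref{shape}, $f'$ is supported in the layers $k-J+1,\ldots,k$, and its terms have weight at most $\delta d$. Let $P$ be a nonzero part of $f'$ lying in a single layer $j$. Lemma \ref{recurrence}, applied to $f'$, shows that $P$ satisfies the hypotheses of Lemma \ref{onelayer} with $T=\delta d$ and $B=M-c(J-1)$. Since $B\geq\chi(d)+c$, we obtain
$$\kappa(k-J+1)\leq\kappa j\leq\delta d-\chi(d)-c=g-1-(n-1)\kappa.$$
As $J\leq n-1$, this gives $\kappa(k+1)\leq g-1$, contrary to assumption.
\end{proof}

\section{Applications}\label{applications}

We first bound the total multiplicity of a hypersurface at $s^n$ general points, and then specialize to equal multiplicities.

\subsection{Bounding the total multiplicity}

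\begin{theorem}\label{bound}
Let $n\geq3$, $s\geq2$, $d\geq1$ and $\mathbf m\in\N^{s^n}$. Let $\kappa$ be a positive integer with $\kappa(\lfloor d/s\rfloor+1)\geq g$. If $V^n(d,\mathbf m)\neq0$, then
$$\sum_im_i\leq s^{n-1}d-g+(n-1)J\kappa.$$
\end{theorem}

\begin{proof}
Put $M=\sum m_i$ and $c=(n-1)\kappa$. If the inequality fails, then $M\geq\chi(d)+cJ$. Corollary \ref{easy} gives $M\leq\delta d$. Using $a<sJ$, we find
$$cJ\leq g-1=\frac{\delta a}2<rJ.$$
So $c<r$, and Theorem \ref{gapthm} applies. Proposition \ref{degenerate} and Lemma \ref{collide} now give $V^n(d,\mathbf m)=0$, a contradiction.
\end{proof}

\begin{corollary}
Let $\mu(d)$ be the largest value of $\sum m_i$ over all $\mathbf m\in\N^{s^n}$ with $V^n(d,\mathbf m)\neq0$. For $d\geq sg$,
$$s^{n-1}d-g\ \leq\ \mu(d)\ \leq\ s^{n-1}d-g+(n-1)^2.$$
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{bound} with $\kappa=1$. For the lower bound, choose multiplicities which differ by at most $1$ and have sum $\chi(d)>0$. They impose independent conditions by Corollary \ref{easy}. Lowering one positive multiplicity by $1$ therefore leaves fewer than $\dim V^n(d)$ conditions, so $\mu(d)\geq\chi(d)-1$.
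\end{proof}

For comparison, the maximality of the Seshadri constant gives $\mu(d)\leq s^{n-1}d$. The correction $g$ grows like $(n-1)s^n/2$ with $s$, while the remaining error does not depend on $s$.

\subsection{The Hilbert function for equal multiplicities}

We need one numerical estimate.

\begin{lemma}\label{numerics}
Let $\kappa=\big\lfloor\delta/(2(n-1)J)\big\rfloor$. Then $\kappa\geq1$ and $(1+1/\kappa)(n-1)^2J\leq n^3$.
\end{lemma}

\begin{proof}
If $s=2$, then $J=\lfloor(n-1)/2\rfloor$. The inequality $2(n-1)J\leq2^{n-1}$ is clear for $n=3,4$, and follows from $(n-1)^2\leq2^{n-1}$ for $n\geq5$. So $\kappa\geq1$, and $(1+1/\kappa)J\leq2J\leq n-1$.

If $s\geq3$, then $\kappa\geq\lfloor3^{n-1}/(2(n-1)^2)\rfloor$. For $n=3,4,5,6$ the right side is $1,1,2,4$, and from then on it at least doubles at each step. Hence $\kappa\geq(n-1)/3$, and
$$(1+1/\kappa)(n-1)^2J\leq(n+2)(n-1)^2\leq n^3.\qedhere$$
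\end{proof}

\begin{theorem}\label{main}
Let $n\geq3$, $s\geq2$ and $m\geq n^3(s-1)$. Then $(n,d,m^{\times s^n})$ is non-special for every $d$. More precisely, with $d_0=sm+\lceil(n-1)(s-1)/2\rceil-1$,
$$\dim V^n(d,m^{\times s^n})=
\begin{cases}
0&\text{if $d<d_0$},\\[4pt]
\dbinom{d+n}n-s^n\dbinom{m+n-1}n&\text{if $d\geq d_0$}.
\end{cases}$$
The formula for $d\geq d_0$ holds for all $m\geq1$.
\end{theorem}

\begin{proof}
Here $d_0=sm+\lceil a/2\rceil$ and $M=rm$, so
\begin{equation}\label{excess}
M-\chi(d)=\delta\left(sm+\frac a2-d\right).
\end{equation}
For $d\geq d_0$ this is at most $0$, and the conditions are independent by Corollary \ref{easy}.

For $d<d_0$ it is enough to treat $d=d_0-1$. Take $\kappa$ as in Lemma \ref{numerics}. By (\ref{excess}),
$$M-\chi(d)\geq\frac\delta2\geq(n-1)J\kappa,$$
so the inequality in Theorem \ref{bound} fails. It remains to check the hypothesis on $\kappa$. We have $\delta<2(\kappa+1)(n-1)J$ and $a<(n-1)(s-1)$, so Lemma \ref{numerics} gives
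$$\frac{g-1}\kappa=\frac{\delta a}{2\kappa}<\left(1+\frac1\kappa\right)(n-1)^2J(s-1)\leq n^3(s-1)\leq m.$$
Thus $\kappa m\geq g$. Since $d\geq sm-1$, we also have $\lfloor d/s\rfloor+1\geq m$. Theorem \ref{bound} therefore applies, and $V^n(d,m^{\times s^n})=0$.
\end{proof}

\begin{example}
In a given case, Theorem \ref{bound} can give a much smaller threshold. In Example \ref{ex81} we have $d=3m+1=d_0-1$ and $M-\chi(d)=27$. We may take $\kappa=4$, since then $(n-1)J\kappa=24$. The hypothesis on $\kappa$ becomes $4(m+1)\geq55$. Hence $81$ general points of multiplicity $m\geq13$ in $\proj^4$ are non-special in every degree.
\end{example}

For small $m$, the same argument confines the special degrees to a short interval.

\begin{corollary}\label{allm}
Let $n\geq3$, $s\geq2$ and $m\geq1$. If $(n,d,m^{\times s^n})$ is special, then $m<n^3(s-1)$ and
$$0<sm+\frac a2-d<\frac12+\frac{(n-1)^3(s-1)}{2m}.$$
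In particular, for each $n$ and $s$ only finitely many pairs $(d,m)$ are special.
\end{corollary}

\begin{proof}
The bound on $m$ is Theorem \ref{main}. By Corollary \ref{easy} we have $sm\leq d<sm+a/2$. So Theorem \ref{bound} applies with $\kappa=\lceil g/m\rceil\leq1+\delta a/(2m)$. Together with (\ref{excess}), it gives
$$sm+\frac a2-d<\frac{(n-1)J\kappa}\delta\leq\frac{(n-1)J}{\delta}+\frac{(n-1)Ja}{2m}.$$
The first term on the right is at most $1/2$ by Lemma \ref{numerics}, and the second is at most $(n-1)^3(s-1)/(2m)$.
\end{proof}

\begin{remark}
When $(n-1)(s-1)\leq4$ we have $d_0\leq sm+1$. Then Corollary \ref{easy} and Evain's theorem (\ref{evain}) already cover every $m$. This applies, for instance, to $16$ points in $\proj^4$ and to $32$ points in $\proj^5$.

In general, the formula of Theorem \ref{main} requires a lower bound on $m$ which is linear in $s$. Indeed, fix $n$ and $\lambda>0$, let $s\to\infty$ with $m/s\to\lambda$, and write $d=d_0-1=sm+a/2-\eta$, where $\eta\in\{1/2,1\}$. Expanding each binomial coefficient about the mean of its factors gives
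$$\log\frac{\binom{d+n}n}{s^n\binom{m+n-1}n}=\frac n{\lambda s^2}\left(\frac{n^2-1}{24\lambda}-\eta+o(1)\right).$$
This is positive for large $s$ if $\lambda<(n^2-1)/24$, so hypersurfaces of degree $d_0-1$ then exist. Non-speciality is still expected for such $m$, but the argument of this paper does not prove it.
\end{remark}

\end{document}
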